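\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\gene}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\lD}{\underline{D}}
\newcommand{\uD}{\overline{D}}
\newcommand{\lj}{\underline{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\raci}{\varnothing}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Random fractals with arbitrary contraction ratios]
{Random fractals and tree-indexed Markov chains with arbitrary contraction ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
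We study the Hausdorff dimension of the random fractals that A.~Durand associated with a tree-indexed Markov chain, with no uniform bound on the contraction ratios or on the number of sons. As the pieces are moved, the dimension ranges over an interval. We identify both endpoints and compute the law of the upper one. We then characterize the trees on which Durand's formula remains valid, and show that in general the dimension may have any law. For fractal percolation on grids, by contrast, the law is discrete and the sum of its positive values is at most the value given by the formula.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper deals with the random fractal sets introduced by A.~Durand \cite{Du}, which are extracted from a nested family of compacts by a Markov chain indexed by a tree. When the contraction ratios stay away from zero and one, the main theorem of \cite{Du} says that such a set is either empty or of dimension $d_*$, for an explicit number $d_*$. We determine how far this statement extends and what replaces it when the ratios are arbitrary. We first review earlier work and describe the model.

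\medskip

P.~Moran \cite{Mo} and J.~Hutchinson \cite{Hu} computed the dimension of the sets obtained by repeatedly replacing a compact by smaller copies with fixed ratios. K.~Falconer \cite{Fa86}, S.~Graf \cite{Gr}, and R.D.~Mauldin and S.~Williams \cite{MW} did the same for independent and identically distributed vectors of ratios. Y.-Y.~Liu, Z.-Y.~Wen and J.~Wu \cite{LWW} let the law of these vectors depend on the generation, and Durand's model adds a random selection of the pieces. His lower bound on the ratios forces the number $m_j$ of sons in generation $j$ to be bounded.

Small ratios have mostly been considered in the deterministic case. L.~Rempe-Gillen and M.~Urba\'nski \cite{RU} proved the dimension formula for uniformly contracting conformal systems when $\log m_j=o(j)$, and when $\log m_j=O(j)$ and the ratios tend to zero. They also showed that these growth rates are optimal. Related results of S.~Hua, H.~Rao, Z.-Y.~Wen and J.~Wu are in \cite{HRWW}. For faster growth, the dimension depends on the position of the pieces. D.-J.~Feng, Z.-Y.~Wen and J.~Wu \cite{FWW} found its exact range for homogeneous Moran sets of the line, in which all the intervals of a generation have the same length.

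On the probabilistic side, R.~Lyons \cite{Ly92} computed the branching number of a Galton--Watson tree in varying environment with uniformly bounded offspring. E.~Broman and R.~Meester \cite{BM} replaced boundedness by uniform moment conditions in the case of exponential growth. In both situations, the branching number is constant on survival. On the other hand, I.~MacPhee and H.-J.~Schuh \cite{MS} discovered that a branching process in varying environment may have several rates of growth, see also \cite{DS}.

\medskip

Let us now set up the model. Given integers $m_j\geq 2$, for $j\geq 0$, let $\U$ be the tree of the words $u=u_1\ldots u_j$ with $1\leq u_n\leq m_{n-1}$, rooted at the empty word $\raci$. The generation $\gene{u}$ of $u$ is its length. The infinite words, or branches, form a compact space $\partial\U$. We write $\zeta|j$ for the vertex of generation $j$ on the branch $\zeta$, and $[u]$ for the cylinder formed by the branches through $u$.

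Each vertex $u$ has a random state $X_u\in\{0,1\}$ and, if $u\neq\raci$, a random ratio $L_u\in(0,1]$. Let $\F_j$ be the $\sigma$-field generated by these variables up to generation $j$. For $t\in\{0,1\}$ and $j\geq 0$, let $\lambda_{t,j}$ be a probability measure on $\{0,1\}^{m_j}\times(0,1]^{m_j}$. We assume the following Markov property:
\begin{enumerate}
\item[(A)] Given $\F_j$, the vectors $(X_{uk},L_{uk})_{1\leq k\leq m_j}$, for $\gene{u}=j$, are independent with respective laws $\lambda_{X_u,j}$.
\end{enumerate}
Put $r_\raci=1$ and $r_{uk}=r_uL_{uk}$. A \emph{realization} is a family $(J_u)_{u\in\U}$ of compact subsets of $\R^d$ with the next two properties, where $|\cdot|$ is the diameter and $\leb^d$ is Lebesgue measure:
\begin{enumerate}
\item[(B)] For each $u$, the sets $J_{uk}$ lie in $J_u$ and their interiors are pairwise disjoint.
\item[(C)] For some $\kappa>0$ and all $u$, we have $|J_u|\leq r_u/\kappa$ and $\leb^d(\inter J_u)\geq\kappa r_u^d$.
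\end{enumerate}
We call $(X,L)$ a \emph{construction} if, almost surely, $\delta_j=\max_{\gene{u}=j}r_u$ tends to zero and there is a realization with a nonrandom $\kappa$. These conditions ensure that there is a fractal to study, and they are our only standing assumptions.

Let $\tau_u$ be the set of vertices $v$, equal to $u$ or descended from it, such that the state is $1$ along the whole path from $u$ to $v$, ends included. Let $\partial\tau_u$ be the compact set of the branches that lie in $\tau_u$ from generation $\gene{u}$ on. Given a realization, let $x_\zeta$ be the single point of $\bigcap_jJ_{\zeta|j}$, and put
\[
\Sigma=\bigcup_{u\in\U}\partial\tau_u,\qquad
K_u=\{x_\zeta:\zeta\in\partial\tau_u\},\qquad
\Theta=\{x_\zeta:\zeta\in\Sigma\}.
\]
The setting of \cite{Du}, including the extension in its last section, is the case where all the ratios belong to an interval $[\underline\beta,\overline\beta]\subset(0,1)$ and $|J_u|=|J_\raci|r_u$.

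\medskip

Section \ref{results} contains our four theorems, and Section \ref{applic} is devoted to Moran sets and fractal percolation. Some tools are gathered in Section \ref{ancillary}. As in \cite{Du}, we rely on flows, following \cite{Fa86}, and on percolation on trees, following \cite{Ly90,Ly92,LP}. In Section \ref{prescribed}, we build realizations with a given dimension. In Section \ref{bounds}, we compare the dimension with $d_*$. The theorems are proven in Section \ref{proofs}.

\section{Statement of the results}\label{results}

Hausdorff dimension is denoted by $\dim$, with $\dim\emptyset=-\infty$. We begin by defining two exponents that depend on the states and the ratios only.

Fix $\beta\in(0,1)$. For $w\in\U$, let $\Lambda(w)$ be the finite set of the first descendants $v$ of $w$ with $r_v\leq\beta r_w$. Put $\V_0=\{\raci\}$, $\V_{n+1}=\bigcup_{w\in\V_n}\Lambda(w)$ and $\V=\bigcup_n\V_n$. Every branch meets each $\V_n$ exactly once, and $r_w\leq\beta^n$ on $\V_n$. If all the ratios are at most $\beta$, then $\V=\U$ and $\Lambda(w)$ is the set of sons of $w$. A \emph{bundle} based at $w\in\V$ is a subset $B$ of $\Lambda(w)$. It covers the branches passing through one of its elements, and its size is
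\[
\|B\|=\Bigl(\sum_{v\in B}r_v^d\Bigr)^{1/d}.
\]
This is the order of the diameter of the pieces of $B$ once they are tightly packed. For the set of all the sons of a vertex, a quantity of this kind is used in \cite{FWW,RU}.

For a nonempty set $F\subseteq\partial\U$, let $\uD(F)$ be the infimum of all $s>0$ such that $F$ has covers by cylinders $[v]$ with $\sum r_v^s$ arbitrarily small. Define $\lD(F)$ likewise, with covers by bundles and the sums $\sum\|B\|^s$. Both exponents are $-\infty$ for $F=\emptyset$, and both are countably stable. We write $\lD,\uD$ when $F=\Sigma$ and $\lD_u,\uD_u$ when $F=\partial\tau_u$. These are random variables, because finite covers suffice for compact sets.

Next, let $\Phi_j$ be the generating function of the number of vertices with generation $j$ and state $1$. It is computed recursively in \cite[Section 2]{Du}. For $s\geq 0$, put
\[
\phi_{s,j}(z)=\int\prod_{k=1}^{m_j}\bigl(1-x_k\ell_k^s(1-z)\bigr)\,\lambda_{1,j}(dx,d\ell),
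\qquad
f_{s,j}=\lim_{n\to\infty}\phi_{s,j}\circ\cdots\circ\phi_{s,n}(0).
\]

\begin{thm}\label{general}
For every construction, with probability one, the set of values taken by $\dim\Theta$ over all realizations is exactly $[\lD,\uD]$. Moreover, for every $s\geq 0$,
\[
\prob(\uD\leq s)=\lim_{t\downarrow s}\,\lim_{j\to\infty}\Phi_j(f_{t,j}),
\qquad\text{and}\qquad
\prob(\Theta=\emptyset)=\lim_{j\to\infty}\Phi_j(f_{0,j}).
\]
\end{thm}

In particular, $\lD$ does not depend on $\beta$. The last formula is that of \cite[Theorem~2]{Du}.

\medskip

We turn to explicit values. Leaving aside a trivial case, we suppose that $\Sigma$ is nonempty with positive probability. Let
\[
\alpha_{s,j}=\phi_{s,j}'(1)=\int\sum_{k=1}^{m_j}x_k\ell_k^s\,\lambda_{1,j}(dx,d\ell).
\]
There is then a least integer $\lj\geq 0$ such that $\alpha_{0,j}>0$ for all $j\geq\lj$. We set
\[
M_{s,j}=\prod_{n=\lj}^{j-1}\alpha_{s,n},
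\qquad
d_*=\inf\Bigl\{s>0:\liminf_{j\to\infty}M_{s,j}=0\Bigr\}.
\]
In the setting of \cite{Du}, this is the number $d_*$ defined there. For $j\geq\gene{u}\geq\lj$, let
\[
Z_{s,u,j}=\sum_{v\in\tau_u,\ \gene{v}=j}(r_v/r_u)^s,\qquad Z_{u,j}=Z_{0,u,j}.
\]
By (A), $Z_{s,u,j}/M_{s,j}$ is a nonnegative martingale, so it has a finite limit almost surely. For $s=0$, this limit is denoted by $W_u$.

\begin{thm}\label{formula}
Assume that
\begin{equation}\label{H}
\lim_{j\to\infty}\frac{\log M_{d+1,j}}{\log(m_0+\cdots+m_{j-1})}=-\infty.
\end{equation}
Then, with probability one, every realization satisfies
\[
\dim\Theta=\lD=\uD\in\{-\infty,0,d_*\}.
\]
If $d_*>0$, the value $d_*$ is almost surely taken exactly when some $W_u$ is positive.
\end{thm}

Condition \eqref{H} allows ratios arbitrarily close to zero and to one. Lemma \ref{upper} below shows that $M_{d,j}$ is bounded and that $M_{d+1,j}\to 0$. Hence \eqref{H} holds if $\lambda_{1,j}$ does not depend on $j$, and also under either of the two growth conditions of \cite{RU} recalled above.

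The value $0$ does not appear in \cite{Du}, but it cannot be omitted here. The next result describes all the trees on which each form of the formula is valid.

\begin{thm}\label{trees}
Fix $d$ and $(m_j)_{j\geq 0}$. Consider the class of all constructions on $\U$ whose ratios are bounded above by a constant less than one, with all their realizations.
\begin{enumerate}
\item[(a)] We have $\dim\Theta\in\{-\infty,0,d_*\}$ almost surely throughout this class if and only if $\log m_j=o(j)$.
\item[(b)] We have $\dim\Theta\in\{-\infty,d_*\}$ almost surely throughout this class if and only if $\log m_j=o(j)$ and
\begin{equation}\label{K}
\forall\eps>0\qquad\liminf_{j\to\infty}\frac1j\sum_{n<j,\ m_n>n^{1+\eps}}\log m_n=0.
\end{equation}
\end{enumerate}
\end{thm}

Thus, Durand's theorem holds as it stands, with no lower bound on the ratios, whenever $m_j\leq j^{1+o(1)}$. It fails if $m_j\geq j^{1+\eps}$ for some $\eps>0$ and all large $j$.

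Our last theorem shows that nothing resembling a zero-one law can be added to Theorem \ref{general}, even when the position of the pieces is irrelevant.

\begin{thm}\label{universal}
For every Borel probability measure $G$ on $\{-\infty\}\cup[0,d]$, there is a construction such that $\lD=\uD$ almost surely and this variable has law $G$. The ratios may be taken nonrandom and at most $1/2$, with a realization by nonrandom cubes of side $r_u$.
\end{thm}

\begin{rem}
Two limitations of Theorem \ref{general} should be pointed out. The bounds $\lD\leq\dim\Theta\leq\uD$ apply when the diameters are exactly proportional to $r_u$, but we use the constant in (C) to attain every value between them. Also, when $\lD\neq\uD$, we do not have a formula for the law of $\lD$ in terms of generating functions.
\end{rem}

\begin{rem}
Even on the binary tree, Theorem \ref{formula} needs some rate of contraction. Take $d=1$ and all states equal to $1$. Let the $k$th phase of the construction consist of $n_k$ steps with ratios $(n_k^{-2},1-n_k^{-2})$, the short interval being on the left, followed by one step with ratios $(1/8,1/8)$. If $n_k\to\infty$, then $M_{s,j}\to\infty$ for $s<1/2$, so $d_*\geq 1/2$. If phase $k$ starts in generation $j_k$, its short intervals lie in $2^{j_k}$ intervals of length $1/n_k$. When $n_k$ grows fast enough, the points belonging to infinitely many short intervals therefore form a set of dimension zero. The branches using finitely many short intervals give countably many Cantor sets of dimension $1/3$. Hence $\dim\Theta=1/3$.
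\end{rem}

\section{Applications}\label{applic}

\subsection{The least dimension of a Moran set}

Suppose that all the states are $1$ and that the sons of each vertex of generation $j$ have nonrandom ratios $\ell_{j,1},\ldots,\ell_{j,m_j}\leq\beta$. For $0<s<d$ and $y\in[0,\infty]$, with the convention $\infty\cdot 0=0$, let
\[
T_{s,j}(y)=\min_{\rho\geq 0}\Biggl[\Bigl(\sum_{k:\,\ell_{j,k}\leq\rho}\ell_{j,k}^d\Bigr)^{s/d}+y\sum_{k:\,\ell_{j,k}>\rho}\ell_{j,k}^s\Biggr].
\]
The following statement extends to unequal ratios the determination of the minimal dimension in \cite{FWW}.

\begin{prp}
The least value of $\dim\Theta$ is the infimum of all $s\in(0,d)$ such that $T_{s,0}\circ\cdots\circ T_{s,j}(\infty)\to 0$, or $d$ if there is no such $s$. If $d=1$ and $\sum_k\ell_{j,k}\leq 1$ for all $j$, it is attained by intervals of length $r_u$, brothers being placed side by side in order of length.
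\end{prp}

\begin{proof}
By Theorem \ref{general}, the least value is $\lD$. As $s<d$, merging bundles with the same base does not increase the cost $\sum\|B\|^s$ of a cover. So, if covering each son costs $y$ after rescaling, then covering the father costs the minimum over all sets $B$ of sons of
\[
\Bigl(\sum_{k\in B}\ell_{j,k}^d\Bigr)^{s/d}+y\sum_{k\notin B}\ell_{j,k}^s.
\]
Let $B\neq\emptyset$ be optimal, and bound the concave function $x^{s/d}$ by its tangent at $\sum_{k\in B}\ell_{j,k}^d$, with slope $a$. This shows that $\{k:a\ell_{j,k}^d\leq y\ell_{j,k}^s\}$ is optimal too, so the minimum is $T_{s,j}(y)$. Hence $T_{s,0}\circ\cdots\circ T_{s,j}(\infty)$ is the least cost of a cover by bundles based in generations at most $j$, and the formula follows by compactness. In the realization of the statement, the pieces of each of these optimal bundles $B$ form an interval of length $\|B\|$, so that $\dim\Theta\leq\lD$.
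\end{proof}

\subsection{Fractal percolation on arbitrary grids}

Let $c_j\geq 2$ be arbitrary integers, $m_j=c_j^d$ and $R_j=c_0\cdots c_{j-1}$. Let the $J_u$ be the cubes of side $1/R_{\gene{u}}$ obtained by successive subdivisions of $[0,1]^d$. No assumption is made on the transitions of the chain. Bounded sequences $(c_j)$ are treated in \cite[Section 3]{Du}. In the unbounded case, several positive dimensions may coexist, but they obey a rule which contrasts with Theorem \ref{universal}.

\begin{prp}\label{sumrule}
There is a nonrandom countable set $\Delta\subset(0,d]$ such that $\dim\Theta\in\{-\infty,0\}\cup\Delta$ almost surely, and
\[
\sum_{z\in\Delta}z\leq d_*.
\]
Conversely, let $d=1$ and let $0<z_1<\cdots<z_n$ have sum at most one. Then there is a process of this kind with $d_*=z_1+\cdots+z_n$ and $\prob(\dim\Theta=z_i)>0$ for every $i$.
\end{prp}

\begin{proof}
Fix $u$ with $\gene{u}\geq\lj$ and $\prob(X_u=1)>0$, condition on $X_u=1$ and write $Z_j=Z_{u,j}$. Let $\Delta$ be the set of positive points in the support of the law of $\dim K_u$. Given $\F_j$, this dimension is the maximum of the $Z_j$ independent and identically distributed variables $\dim K_v$, for $v\in\tau_u$ of generation $j$. As $\prob(Z_j\geq 1)>0$, their common law leads to the same set $\Delta$. It thus suffices to bound the sum, for $\Delta$ then accumulates only at zero and $\dim\Theta=\sup_{\gene{v}\geq\gene{u}}\dim K_v$.

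For $x>0$, let $y_j(x)$ be the probability that one such variable $\dim K_v$ exceeds $x$, and let $Y_j$ be the number of those that do. By L\'evy's zero-one law, $(1-y_j(x))^{Z_j}\to 1$ on $\{\dim K_u\leq x\}$. Hence, almost surely for large $j$,
\begin{equation}\label{few}
Z_jy_j(x)\leq 1\qquad\text{on }\{\dim K_u\leq x\}.
\end{equation}
Suppose that $Y_j\leq R_j^x$ infinitely often. The points $x_\zeta$ with $\zeta\in\partial\tau_u$ and $\dim K_{\zeta|j}>x$ for all $j\geq\gene{u}$ then form a set of dimension at most $x$. The rest of $K_u$ lies in countably many sets $K_v$ of dimension at most $x$, so $\dim K_u\leq x$. Moreover, $Y_j\leq j^2Z_jy_j(x)$ eventually, by Markov's inequality given $\F_j$ and the Borel--Cantelli lemma. Therefore, almost surely for large $j$,
\begin{equation}\label{many}
Z_jy_j(x)\geq j^{-2}R_j^x\qquad\text{on }\{\dim K_u>x\}.
\end{equation}

Take $z_1<\cdots<z_n$ in $\Delta$ and $x_i\in(z_{i-1},z_i)$, with $z_0=0$. For $i<n$, the event $\{x_i<\dim K_u\leq x_{i+1}\}$ has positive probability, so \eqref{few} and \eqref{many} give $y_j(x_{i+1})\leq j^2R_j^{-x_i}y_j(x_i)$ for large $j$. Applying \eqref{many} to $x_n$, we find that, with positive probability, $Z_j\geq j^{-2n}R_j^{x_1+\cdots+x_n}$ for large $j$. Now $Z_j=O(M_{0,j})$, the number $M_{s,j}$ is a constant multiple of $M_{0,j}R_j^{-s}$, and $R_j\geq 2^j$. Thus $x_1+\cdots+x_n\leq d_*$, and we let $x_i\uparrow z_i$.

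For the converse, put $\sigma_i=z_1+\cdots+z_i$ and $\sigma_0=0$. The root has state $1$ and the state $0$ is absorbing. Each vertex with generation $j$ and state $1$ independently draws a type in $\{1,\ldots,n\}$. The type $i\geq 2$ has probability
\[
p_{j,i}=2^{-j}R_j^{-\sigma_{i-1}}/(4n),
\]
and the type $1$ has the remaining probability $p_{j,1}\geq 3/4$. A vertex of type $i$ gives the state $1$ to exactly $g_{j,i}=\lfloor c_j^{\sigma_i}\rfloor$ subintervals, whose ranks form an arithmetic progression of step $\lfloor c_j/g_{j,i}\rfloor$. Each $c_j$ is chosen very large in terms of $j$ and $R_j$. Since $M_{0,j}\leq R_j^{\sigma_n}$, we have $d_*\leq\sigma_n$. It remains to show that each $z_i$ is an atom. Let us condition the root to have type $i$.

As long as no type exceeds $i$, at most $R_j^{\sigma_i}$ vertices of generation $j$ have state $1$. So no type ever exceeds $i$, with probability at least $3/4$. For fixed $v$ and $l$, the mean number of vertices of generation $j$ and type $l$ that descend from $v$ through types at most $l$ is bounded by $R_j^{\sigma_l}p_{j,l}\leq R_j^{z_l}$. The branches along which the upper limit of the types is $l$ thus give a set of dimension at most $z_l$. Consequently, $\dim\Theta\leq z_i$ with probability at least $3/4$.

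Let $t_j=\lceil c_j^{\sigma_{i-1}}\log^2c_j\rceil$ and $b_j=\lfloor g_{j,i}/(2t_j)\rfloor$. Among the subintervals selected by a vertex of type $i$, form $b_j$ groups of $t_j$ consecutive ones, skipping $t_j$ of them between two groups. Distinct groups are at distance at least $1/(8b_jR_j)$. For large $c_j$, we have $b_j\geq 2$ and $c_j\exp(-p_{j+1,i}t_j/2)\leq 1/2$. By backward induction from any finite depth, and then by K\"onig's lemma, with probability at least $1/2$ the root starts an infinite subtree of vertices of type $i$, each of which has one son in every group. If each interval of stage $j$ of a Cantor set contains $b_j\geq 2$ intervals separated by gaps at least $\eps_j$, with $\eps_j$ decreasing, then its dimension is at least $\liminf\log(b_0\cdots b_{j-1})/\log(1/(b_j\eps_j))$, see \cite[Example 4.6]{Fa}. Here, this bound equals $z_i$. So $\dim\Theta=z_i$ with conditional probability at least $1/4$.
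\end{proof}

\section{Ancillary results}\label{ancillary}

The letter $C$ stands for finite constants which may change from line to line.

\subsection{Covers and flows}

Comparing volumes in (B) and (C), we get a nonrandom $C$ such that, for every set $V$ of pairwise incomparable vertices in the subtree rooted at $w$,
\begin{equation}\label{volume}
\sum_{v\in V}r_v^d\leq Cr_w^d.
\end{equation}
As $\delta_j\to 0$, it follows that $\uD\leq d$.

\begin{lem}\label{sandwich}
Every realization satisfies $\lD\leq\dim\Theta\leq\uD$.
\end{lem}

\begin{proof}
The second inequality comes from $|J_v|\leq r_v/\kappa$. For the first one, let $U\subset\R^d$ have diameter at most $\rho\in(0,1/2)$. Let $Y$ be the set of all $w\in\V$ with $r_w>\rho$ and $J_w\cap U\neq\emptyset$. The elements of $Y$ with $\beta^{n+1}<r_w\leq\beta^n$ are pairwise incomparable, and their compacts lie in a common ball of radius $C\beta^n$. There are thus at most $C$ of them, and $\#Y\leq C\log(1/\rho)$. For $w\in Y$, the bundle
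\[
\{v\in\Lambda(w):r_v\leq\rho\text{ and }J_v\cap U\neq\emptyset\}
\]
has size at most $C\rho$, again by comparing volumes. These bundles cover every $\zeta$ with $x_\zeta\in U$, as one sees by considering the first $v\in\V$ on $\zeta$ with $r_v\leq\rho$. For fixed $s,\eps>0$, the $(s+\eps)$th powers of their sizes add up to at most $C\rho^s$. Hence $\lD\leq s+\eps$ whenever $s>\dim\Theta$.
\end{proof}

We also need Frostman's lemma on trees, which is an instance of the max-flow min-cut theorem, see \cite{Fa86} and \cite[Chapter 3]{LP}. We abbreviate $\theta([v])$ to $\theta(v)$.

\begin{lem}\label{frostman}
If $F\subseteq\partial\U$ is compact and $0<s<\uD(F)$, then $F$ carries a nonzero measure $\theta$ with $\theta(v)\leq r_v^s$ for all $v\in\U$.
\end{lem}

\subsection{Percolation on trees}

Fix $s\geq 0$. Given $(X,L)$, declare each vertex $v\neq\raci$ open with probability $L_v^s$, independently. Let $O_{s,u}$ be the event that some branch of $\partial\tau_u$ has only finitely many closed vertices. The argument below is due to R.~Lyons \cite{Ly90,Ly92}.

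\begin{lem}\label{perco}
For $s>0$, the probability $\prob(O_{s,u}\mid X,L)$ is zero if $\uD_u<s$, and one if $\uD_u>s$.
\end{lem}

\begin{proof}
We work conditionally on $(X,L)$. Let $w\in\tau_u$. The probability that some branch of $\partial\tau_w$ is open beyond $w$ is at most $\sum(r_v/r_w)^s$, for any cover of $\partial\tau_w$ by cylinders $[v]$. This gives the first assertion.

Suppose that $s<t<\uD_u$. Lemma \ref{frostman} yields a probability measure $\theta$ on $\partial\tau_u$ with $\theta(v)\leq Cr_v^t$. Let $\zeta\wedge\zeta'$ be the last common vertex of two branches. For fixed $\zeta$, the $\zeta'$ with $r_{\zeta\wedge\zeta'}\leq\rho$ lie in one cylinder $[v]$ with $r_v\leq\rho$. Hence $I=\iint r_{\zeta\wedge\zeta'}^{-s}\,\theta(d\zeta)\theta(d\zeta')$ is finite. For $j<n$, the variable
\[
Y=\int(r_{\zeta|j}/r_{\zeta|n})^s\,\mathbf{1}_{\{\zeta|i\text{ is open for }j<i\leq n\}}\,\theta(d\zeta)
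\]
satisfies $\esp[Y]=1$ and $\esp[Y^2]\leq 1+\delta_j^sI$. By the Cauchy--Schwarz inequality and compactness, some branch of $\partial\tau_u$ is open beyond generation $j$ with probability at least $1/(1+\delta_j^sI)$. This tends to one as $j\to\infty$.
\end{proof}

\subsection{Branching processes in varying environment}

Let $\gene{v}=j$ and $X_v=1$. The vertices of $\tau_v$ reached from $v$ through open vertices form a branching process with offspring generating functions $\phi_{s,j},\phi_{s,j+1},\ldots$ Its extinction probability is $f_{s,j}$. Given $\F_j$, these processes are independent for distinct $v$. By Lemma \ref{perco}, for $s>0$,
\begin{equation}\label{survival}
\prob(\uD_v\geq s\mid X_v=1)\geq 1-f_{s,j}.
\end{equation}
The next estimate is a form of a bound of A.~Agresti \cite{Ag}.

\begin{lem}\label{agresti}
If $j\geq\lj$ and $\sum_nm_n/M_{s,n+1}<\infty$, then
\[
M_{s,j}(1-f_{s,j})\geq\Bigl(\sum_{n\geq j}\frac{m_n}{M_{s,n+1}}\Bigr)^{-1}.
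\]
\end{lem}

\begin{proof}
Let $Y_n$ be the size of the process in generation $n\geq j$, so that $\esp[Y_n]=M_{s,n}/M_{s,j}\to\infty$. The quotient $\esp[Y_n(Y_n-1)]/\esp[Y_n]^2$ vanishes for $n=j$. From $n$ to $n+1$, it increases by $\phi_{s,n}''(1)/(\alpha_{s,n}\esp[Y_{n+1}])\leq m_n/\esp[Y_{n+1}]$. We conclude with $\prob(Y_n>0)\geq\esp[Y_n]^2/\esp[Y_n^2]$.
\end{proof}

\section{Realizations with a prescribed dimension}\label{prescribed}

This section is deterministic. We fix an outcome for which a realization $(J_u^0)$ exists, $\delta_j\to 0$ and $\Sigma\neq\emptyset$.

\begin{prp}\label{realize}
For every $D\in[\lD,\uD]$, some realization satisfies $\dim\Theta=D$.
\end{prp}

The proof takes up the rest of the section. We work on the line and then pass to $\R^d$ by a space-filling curve. The order of the pieces will bound the dimension from above, and the gaps between them will bound it from below. Put $\gamma=D/d$ and
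\[
\omega_u=\leb^d(\inter J_u^0)/\leb^d(\inter J_\raci^0).
\]
Then $\omega_\raci=1$, $\sum_k\omega_{uk}\leq\omega_u$, and $\omega_u/r_u^d$ is bounded away from zero and infinity.

\subsection{The order}
If $D=d$, let $B_w=\emptyset$ for all $w\in\V$. Otherwise, take $s_i\downarrow D$ with $D<s_i\leq d$. For each $i\geq 1$, cover the compact set $\bigcup_{\gene{u}\leq i}\partial\tau_u$ by finitely many bundles with $\sum\|B\|^{s_i}\leq 2^{-i}$. Let $B_w$ be the union of all these bundles that are based at $w$, as $i$ varies. Since $x^{s/d}$ is subadditive and $s_i\leq s$ for all but finitely many $i$,
\begin{equation}\label{marked}
\sum_{w\in\V}\|B_w\|^s<\infty\qquad\text{for }D<s\leq d.
\end{equation}
The bundles of the $i$th cover have size at most $2^{-i/d}$. So each branch of $\Sigma$ is covered by infinitely many $B_w$.

\subsection{The gaps}
Let $b_n=(n+2)/(2n+2)$ and $\eta_n=b_n-b_{n+1}=1/(2(n+1)(n+2))$. If $D=0$, all the gaps $g_v$ are zero. Otherwise, take $\gamma_i\uparrow\gamma$ with $0<\gamma_i<\gamma$. As $d\gamma_i<\uD$, Lemma \ref{frostman} applied to a suitable $\partial\tau_u$ gives a nonzero measure $\theta_i$ on $\Sigma$ with $\theta_i(v)\leq\omega_v^{\gamma_i}$ for all $v$. For $w\in\V_n$ and $v\in\Lambda(w)$, let
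\[
g_v=\eta_n\sum_{i\geq 1}2^{-i}\theta_i(v)\,\theta_i(w)^{1/\gamma_i-1}.
\]
The sum $G_w$ of these gaps over $v\in\Lambda(w)$ satisfies
\begin{equation}\label{gaps}
G_w=\eta_n\sum_{i\geq 1}2^{-i}\theta_i(w)^{1/\gamma_i}\leq\eta_n\omega_w.
\end{equation}

\subsection{The intervals}
To each $w\in\V_n$ we attach a closed interval $I_w$ of length $b_n\omega_w$, starting from $I_\raci=[0,1]$. List the vertices $v\in\Lambda(w)$, those of $B_w$ coming first. Starting from the left end of $I_w$, lay down for each $v$ in turn a gap of length $g_v$, followed by an interval $I_v$ of length $b_{n+1}\omega_v$. Then, for each vertex $u$ strictly between $w$ and $\Lambda(w)$, lay down an interval $I_u'$ of length $b_{n+1}(\omega_u-\sum_k\omega_{uk})$. The intervals have total length $b_{n+1}\sum_k\omega_{wk}\leq b_{n+1}\omega_w$. By \eqref{gaps}, everything fits into $I_w$.

For $u$ strictly between $w$ and $\Lambda(w)$, let $I_u$ be the union of the intervals just laid down that are indexed by $u$ or by its descendants. This set has measure $b_{n+1}\omega_u$. Its diameter is at most $\omega_w\leq Cr_u^d$, because $r_u>\beta r_w$.

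We now have a nested family $(I_u)_{u\in\U}$ of finite unions of closed intervals, in which brothers have finite intersection, and both the measure and the diameter of $I_u$ are comparable with $r_u^d$. Let $y_\zeta$ be the point of $\bigcap_jI_{\zeta|j}$ and let $Y=\{y_\zeta:\zeta\in\Sigma\}$.

\begin{lem}\label{line}
The set $Y$ has dimension $\gamma$.
\end{lem}

\begin{proof}
Suppose that $\gamma<\gamma'\leq 1$. The sets $I_v$, for $v\in B_w$, lie in one interval of length at most $C\|B_w\|^d+G_w$, and every point of $Y$ belongs to infinitely many of these intervals. For $w\in\V_n$,
\[
\theta_i(w)^{\gamma'/\gamma_i}\leq\theta_i(w)\,\omega_w^{\gamma'-\gamma}\leq C\beta^{dn(\gamma'-\gamma)}\theta_i(w).
\]
Each $\theta_i$ has mass at most one, so \eqref{gaps} yields $\sum_wG_w^{\gamma'}<\infty$. Together with \eqref{marked}, this proves that $\dim Y\leq\gamma'$. Hence $\dim Y\leq\gamma$.

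For the reverse inequality, we may assume that $\gamma>0$. Fix $i$ and a closed interval $I$ of length $\rho<1/2$ such that the compact set $F=\{\zeta:y_\zeta\in I\}$ is nonempty. Let $\zeta^-$ be the first branch of $F$ in the lexicographic order given by the lists, and let $w_n$ be its vertex in $\V_n$. Let $V_n$ be the set of all $v\in\Lambda(w_n)\setminus\{w_{n+1}\}$ such that $[v]$ meets $F$, and let $t_n=\sum_{v\in V_n}\theta_i(v)$. As $\theta_i$ has no atom, $\theta_i(F)\leq\sum_nt_n$.

For $v\in V_n$, the gap preceding $I_v$ lies between two points of $I$. Since $t_n\leq\theta_i(w_n)$, we obtain
\[
\rho\geq\sum_{v\in V_n}g_v\geq 2^{-i}\eta_nt_n^{1/\gamma_i}.
\]
We also have $t_n\leq C\beta^{dn\gamma_i}$. Using the first bound when $\beta^{dn}>\rho$ and the second otherwise, we get $\theta_i(F)\leq C\rho^{\gamma_i}\log^3(1/\rho)$, with $C$ depending on $i$. The mass distribution principle gives $\dim Y\geq\gamma_i$, and we let $i\to\infty$.
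\end{proof}

\subsection{Passage to $\R^d$}
Let $H:[0,1]\to[0,1]^d$ be a Hilbert curve \cite{Sa}, or the identity if $d=1$. It is continuous and, for every $n$, it maps the closed intervals $[k2^{-dn},(k+1)2^{-dn}]$ onto the closed dyadic cubes of side $2^{-n}$, distinct intervals going to distinct cubes. Three facts follow by dyadic approximation. First, $H$ is H\"older continuous with exponent $1/d$. Second, if $I$ is a finite union of closed intervals, then $H(I)$ and its interior both have measure $\leb^1(I)$. Third, $\dim H(Y)=d\dim Y$, because the preimage of a dyadic cube lies in at most $3^d$ intervals of the same generation.

Put $J_u=H(I_u)$. The first two facts give (C). The second also shows that brothers meet in a null set, which gives (B). Finally, $\Theta=H(Y)$ has dimension $d\gamma=D$ by Lemma \ref{line}. Proposition \ref{realize} is proven.

\section{Upper and lower bounds on the dimension}\label{bounds}

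Note that $\Sigma$ is the union of the sets $\partial\tau_u$ with $\gene{u}\geq\lj$. In this section, $u$ denotes such a vertex.

\begin{lem}\label{upper}
For every construction, $M_{d,j}$ is bounded, $M_{s,j}\to 0$ for $s>d$, and almost surely $\uD\leq d_*\leq d$.
\end{lem}

\begin{proof}
If $\prob(X_u=1)>0$, then $M_{s,j}$ is a constant multiple of $\esp[Z_{s,u,j}]$. The first two assertions thus follow from \eqref{volume} and dominated convergence. For any $u$ and $s>d_*$, we have $Z_{s,u,j}=O(M_{s,j})$ almost surely. Hence $\liminf_jZ_{s,u,j}=0$ and $\uD_u\leq s$.
\end{proof}

In the three lemmas below, we assume \eqref{H}. Put $N_j=m_0+\cdots+m_{j-1}$, and observe that $N_j\geq j$ and $\sum_jm_{j-1}/N_j^2<\infty$. Let $\delta_{u,j}$ be the largest $r_v$ for $v\in\tau_u$ of generation $j$, or zero if there is none. As $\delta_{u,j}^{d+1}\leq Z_{d+1,u,j}=O(M_{d+1,j})$, almost surely,
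\begin{equation}\label{decay}
\delta_{u,j}=O(N_j^{-p})\qquad\text{for every }p>0.
\end{equation}

\begin{lem}\label{equal}
Almost surely, $\lD_u\geq\uD_u$.
\end{lem}

\begin{proof}
Let $s,\eps>0$, and consider a cover of $\partial\tau_u$ by bundles of size less than $r_u$. After useless vertices are discarded, each of them lies in $\tau_u$. Let $B$ be one of these bundles, based at $w$. The father $v'$ of an element of $B$ lies in the subtree rooted at $w$ and satisfies $r_{v'}>\beta r_w$. By \eqref{volume}, each generation contains at most $C$ such fathers. So $B$ has at most $Cm_{j-1}$ elements of generation $j$, and
\[
\sum_{v\in B}r_v^{s+\eps}\leq C\|B\|^s\sum_{j>\gene{u}}m_{j-1}\delta_{u,j}^\eps.
\]
The last series converges by \eqref{decay} and does not depend on $B$. Hence $\uD_u\leq s+\eps$ whenever $s>\lD_u$.
\end{proof}

\begin{lem}\label{Wimplies}
Almost surely, if $W_u>0$, then $\uD_u\geq d_*$.
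\end{lem}

\begin{proof}
If $W_u>0$, then $\partial\tau_u\neq\emptyset$, so we may assume that $d_*>0$. Let $0<s<t<d_*$ and write $t=as+(1-a)(d+1)$ with $0<a<1$. H\"older's inequality gives $M_{t,j}\leq M_{s,j}^aM_{d+1,j}^{1-a}$. As $M_{t,j}$ is bounded away from zero, \eqref{H} implies that $M_{s,j}\geq N_j^2$ for large $j$. By Lemma \ref{agresti},
\[
M_{0,j}(1-f_{s,j})\geq M_{s,j}(1-f_{s,j})\longrightarrow\infty.
\]
By \eqref{survival}, $\prob(\uD_u<s\mid\F_j)\leq\exp(-(1-f_{s,j})Z_{u,j})$, which tends to zero on $\{W_u>0\}$. L\'evy's zero-one law gives $\uD_u\geq s$ on this event.
\end{proof}

In \cite{Du}, the positivity of $W_u$ is deduced from survival by a theorem of \cite{Ly92} which requires bounded offspring. That implication is false here, and we use the following one instead.

\begin{lem}\label{impliesW}
Almost surely, if $\uD_u>0$, then $W_u>0$.
\end{lem}

\begin{proof}
Write $Z_j=Z_{u,j}$ and $\mu_j=\alpha_{0,j}Z_j$. Given $\F_j$, the variable $Z_{j+1}$ has mean $\mu_j$ and variance at most $m_j\mu_j$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely for large $j$,
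\begin{equation}\label{cheb}
|Z_{j+1}-\mu_j|\leq j\sqrt{m_j\mu_j}\leq N_{j+1}^2\sqrt{\mu_j}.
\end{equation}
If $\uD_u>s>0$, then $Z_j\delta_{u,j}^s$ is bounded away from zero. By \eqref{decay}, we then have $Z_{j+1}\geq 2N_{j+1}^8$ for large $j$. In view of \eqref{cheb}, this forces $\mu_j\geq N_{j+1}^8$, and therefore $|Z_{j+1}/\mu_j-1|\leq N_{j+1}^{-2}$. So the product of the positive numbers $Z_{j+1}/\mu_j$ has a positive limit, and this limit is a constant multiple of $W_u$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

In all the examples of this section, the state $0$ is absorbing and, unless otherwise stated, the root has state $1$. The ratios are at most $1/2$ and we take $\beta=1/2$.

\subsection{Proof of Theorem \ref{general}}

The first assertion follows from Lemma \ref{sandwich} and Proposition \ref{realize}. For the second one, consider the percolation with exponent $t\geq 0$. The number $1-\Phi_j(f_{t,j})$ is the probability that some branch has state $1$ from generation $j$ on and is open beyond that generation. These events increase to $\bigcup_uO_{t,u}$. For $t=0$, this union is $\{\Sigma\neq\emptyset\}$. For $t>0$, Lemma \ref{perco} yields
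\[
\prob(\uD<t)\leq\lim_{j\to\infty}\Phi_j(f_{t,j})\leq\prob(\uD\leq t),
\]
and it remains to let $t\downarrow s$.

\subsection{Proof of Theorem \ref{formula}}

Lemmas \ref{sandwich} and \ref{equal} give $\lD=\dim\Theta=\uD$. By Lemmas \ref{upper}, \ref{Wimplies} and \ref{impliesW}, almost surely for every $u$ with $\gene{u}\geq\lj$, we have $\uD_u=d_*$ if $W_u>0$, and $\uD_u\in\{-\infty,0\}$ otherwise. We conclude by taking the supremum over $u$.

\subsection{Proof of Theorem \ref{trees}(a)}

Suppose that $\log m_j=o(j)$ and that the ratios are at most $\beta<1$. Then $\log N_j=o(j)$, while $M_{d+1,j}\leq\beta^{j-\lj}M_{d,j}\leq C\beta^j$ by Lemma \ref{upper}. So \eqref{H} holds and Theorem \ref{formula} applies.

For the converse, we use a deterministic example in the spirit of \cite{FWW,RU}. Suppose that $m_j\geq 2^{cj}$ for some $c>0$ and infinitely many $j$. Among these, choose $1\leq j_1<j_2<\cdots$ with $j_1+\cdots+j_{k-1}=o(j_k)$. Let $n_j=\lceil 2^{cj}\rceil$ if $j$ is one of the $j_k$, and $n_j=2$ otherwise. In generation $j$, the first $n_j$ sons inherit the state of their father and have ratio $n_j^{-2}$. The others have state $0$ and ratio $1/(2m_j)$. The sons are cubes placed consecutively along a diagonal of their father.

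The product $P_j=n_0\cdots n_{j-1}$ satisfies $2^j\leq P_j\leq 2^{Cj}$ and $\log_2P_{j_k}\sim j_k$. As $M_{s,j}=P_j^{1-2s}$, we have $d_*=1/2$. The set $\Theta$ is covered by $P_j$ cubes of side $P_j^{-2}/n_j$. Taking $j=j_k$ gives $\dim\Theta\leq 1/(2+c)$. On the other hand, consider the uniform measure on $\partial\tau_\raci$. A bundle of positive mass based in generation $j$ has mass at most $2^{-j}$ and size at least $2^{-2C(j+1)}$. Hence $\lD\geq 1/(2C)$, and $0<\dim\Theta<d_*$.

\subsection{Proof of Theorem \ref{trees}(b)}

In view of (a), we may assume that $\log m_j=o(j)$. We must show that \eqref{K} fails if and only if some construction in the class has $d_*>0$ and $\prob(\uD=0)>0$.

Suppose that \eqref{K} fails for some $\eps$, which we may take less than one. Let $p_j=m_j^{\eps/3-1}$ if $m_j>j^{1+\eps}$, and $p_j=0$ otherwise. Then $p_j<1$ and $\sum_jp_j<\infty$. In generation $j$, the first son has ratio $1/2$ and the others have ratio $1/(2m_j)$, so that cubes can again be placed along a diagonal. A vertex in state $1$ passes this state to all its sons with probability $p_j$, and otherwise to its first son only. With probability $\prod_j(1-p_j)>0$, the set $\Theta$ is a single point. However, for $s\leq\eps/6$,
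\[
2^s\alpha_{s,j}=1+p_j(m_j-1)m_j^{-s}
\]
is always at least one, and it is at least $1+m_j^{\eps/6}/2\geq m_j^{\eps/12}$ if $m_j>j^{1+\eps}$. Hence $M_{s,j}\to\infty$ for small $s>0$, and $d_*>0$.

Conversely, suppose that the ratios are at most $\beta<1$, that $d_*>0$ and that $\prob(\uD=0)>0$. There is a vertex $u$ with $\gene{u}\geq\lj$ such that $\Omega_0=\{\uD_u=0\}$ has positive probability. Write $Z_j=Z_{u,j}$. For a vertex $v$ of generation $j\geq\gene{u}$ conditioned on $X_v=1$, let $y_j$ be the probability that $\uD_v>0$, and let $\xi_j$ be the number of its sons in state $1$.

Fix $0<s<t<d_*$. Since $M_{s,j}\geq\beta^{-(t-s)(j-\lj)}M_{t,j}$ grows at least exponentially, \eqref{survival} and Lemma \ref{agresti} provide a constant $c>0$ such that
\begin{equation}\label{growth}
M_{s,j}\,y_j\geq e^{2cj}\qquad\text{for large }j.
\end{equation}
Let $q_j=\prob(y_{j+1}\xi_j>c)$. We claim that
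\begin{equation}\label{summable}
\sum_jq_j\,y_{j+1}/y_j<\infty.
\end{equation}
Indeed, almost surely on $\Omega_0$, L\'evy's zero-one law gives $(1-y_j)^{Z_j}\to 1$, and so $y_jZ_j\to 0$. The event that some vertex of $\tau_u$ of generation $j$ has more than $c/y_{j+1}$ sons in state $1$ therefore occurs for finitely many $j$ only. Its probability given $\F_j$ is $1-(1-q_j)^{Z_j}$. By the conditional Borel--Cantelli lemma, $\sum_jq_jZ_j<\infty$ almost surely on $\Omega_0$. Moreover,
\[
y_jZ_j\geq\prob(\uD_u>0\mid\F_j)\geq y_{j+1}\prob(Z_{j+1}\geq 1\mid\F_j)\geq y_{j+1}\prob(\Omega_0\mid\F_j),
\]
and the last probability tends to one on $\Omega_0$. This proves \eqref{summable}.

We now estimate $\alpha_{s,j}$ by separating small families from large ones. Since $1-e^{-x}\geq xe^{-x}$,
\[
y_j=\esp\bigl[1-(1-y_{j+1})^{\xi_j}\bigr]\geq e^{-c}y_{j+1}\,\esp\bigl[\xi_j\mathbf{1}_{\{y_{j+1}\xi_j\leq c\}}\bigr].
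\]
Put $\eps=s/d\in(0,1)$. The sum $\sum_kX_{vk}L_{vk}^s$ is at most $\xi_j$. By \eqref{volume} and H\"older's inequality, it is also at most $Cm_j^{1-\eps}$. Therefore,
\[
\alpha_{s,j}\frac{y_{j+1}}{y_j}\leq e^c+p_jm_j^{1-\eps},
\qquad\text{where }p_j=Cq_j\frac{y_{j+1}}{y_j}\text{ is summable.}
\]
Multiplying these inequalities and using \eqref{growth}, we obtain
\[
\liminf_{j\to\infty}\frac1j\sum_{\gene{u}\leq n<j}\log(1+p_nm_n^{1-\eps})\geq c.
\]
The indices with $m_n\leq n^{1+\eps}$ contribute at most $\sum_{n<j}np_n$ to the sum, which is $o(j)$ by Kronecker's lemma. Any other large index contributes at most $2\log m_n$. So \eqref{K} fails.

\subsection{Proof of Theorem \ref{universal}}

The mass of $G$ at $-\infty$ is obtained by giving the root the state $0$ with that probability. We may thus assume that $G$ is carried by $[0,d]$. We first build a branching process with a continuum of growth rates. As in \cite{MS}, large families are made so rare that only a large population sees them. The ratios are chosen afterwards.

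\subsubsection{The Markov chain}
Let $k(j)=0$ for $j<16$, and $k(j)=k$ for $16^k\leq j<16^{k+1}$. Let $T_k=\{i2^{-k}:0\leq i<2^k\}$ and, for $a\in[0,1]$, put
\[
h_j(a)=je^{a\sqrt j},\qquad n_j(a)=2^{d(\lfloor jh_j(a)\rfloor+1)}.
\]
Note that $h_{j+1}(a)\leq 2h_j(a)$ for $j\geq 15$. The sons of a vertex of generation $j$ are divided into groups indexed by $a\in T_{k(j)}$, the group $a$ having $n_j(a)$ elements. This defines $m_j$. Each vertex in state $1$ independently draws a type $a\in T_{k(j)}$, with probability $p_j(a)>0$, and passes the state $1$ to the sons of group $a$ only. Let $Z_j=Z_{\raci,j}$ and let $A_j$ be the largest type in generation $j$.

The probabilities are defined by induction on $j$. Say that $a$ is \emph{new} at time $j$ if $j=16^k$ and $a\in T_k\setminus T_{k-1}$, for some $k\geq 1$. In that case, let $a^-=a-2^{-k}$ and define $p_j(a)$ by
\begin{equation}\label{half}
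\esp\bigl[(1-p_j(a))^{Z_j}\bigm|A_{j-1}=a^-\bigr]=\tfrac12.
\end{equation}
As $Z_j\geq n_{j-1}(a^-)$ under this conditioning, we have
\begin{equation}\label{new}
p_j(a)\leq 1/n_{j-1}(a^-)\leq 2^{-h_j(a^-)}.
\end{equation}
For any other $a\neq 0$, let $p_j(a)=2^{-h_j(a)}$. The type $0$ receives the remaining probability, which is at least $1/2$.

\subsubsection{The largest type persists}
For $i\geq 16$, let $\mu_i(a)=n_i(a)2^{-h_{i+1}(a)}\geq 2^i$. Call a vertex of type $a$ and generation $j\geq 16$ \emph{fertile} if it is the root of an infinite subtree of vertices of type $a$, in which every vertex of generation $i$ has exactly $\lceil\mu_i(a)/4\rceil$ sons. For $i\geq j$, we have $n_i(a)p_{i+1}(a)\geq\mu_i(a)$. By Chebyshev's inequality, a binomial variable with mean at least $\mu_i(a)/2$ is less than $\mu_i(a)/4$ with probability at most $2^{3-i}\leq 1/2$. Backward induction from any finite depth and K\"onig's lemma then show that, given $\F_{j+1}$, each vertex of generation $j$ in state $1$ is fertile with probability at least $1-2^{3-j}$.

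By the Borel--Cantelli lemma, almost surely for large $j$, the first vertex of generation $j$ with type $A_j$ is fertile. In particular, $(A_j)$ is eventually nondecreasing. Let $A$ be its limit.

\subsubsection{The law of $A$ has no atom}
Call a type $a>A_{j-1}$ \emph{unexpected} at time $j$, except when $j=16^k$ and $a=A_{j-1}+2^{-k}$. By \eqref{new} and the inequality $2^{-k(j)}\geq j^{-1/4}$, an unexpected type satisfies
\[
-\log_2p_j(a)\geq h_j\bigl(A_{j-1}+2^{-k(j)}\bigr)\geq h_j(A_{j-1})\exp(j^{1/4}).
\]
Since $(A_j)$ is eventually nondecreasing, $\log_2Z_j\leq 3dj^2h_j(A_{j-1})$ for large $j$. The probability given $\F_j$ that an unexpected type occurs in generation $j$ is thus eventually at most $j2^{-j}$. By the conditional Borel--Cantelli lemma, this happens finitely often.

For $k\geq 1$, let $Q_k=A_{16^k-1}\in T_{k-1}$. Let $E_k$ be the indicator of the event that the type $Q_k+2^{-k}$ occurs in generation $16^k$. We have shown that, almost surely, $Q_{k+1}=Q_k+2^{-k}E_k$ for large $k$. So $(Q_k)$ eventually agrees with the truncations of a binary expansion of $A$.

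Suppose that $A$ has an atom. A number has at most two binary expansions. Hence there are digits $e_k$, with truncations $q_k=\sum_{i<k}2^{-i}e_i$, such that the event $\{Q_k=q_k\text{ for large }k\}$ has a probability $\pi>0$. On this event, $E_k=e_k$ for large $k$. Outside it, almost surely $Q_k\neq q_k$ for all large $k$, because the truncations of two distinct sequences of digits differ from some rank on. Thus both $\prob(Q_k=q_k)$ and $\prob(Q_k=q_k,\,E_k=e_k)$ tend to $\pi$. By \eqref{half}, the second is half the first, which is a contradiction.

\subsubsection{The ratios}
As $A$ has no atom, the function
\[
\sigma(a)=\min\{s\in[0,d]:G([0,s])\geq\prob(A\leq a)\}
\]
is nondecreasing and left-continuous, and $\sigma(A)$ has law $G$. Let $\sigma_j(a)$ be the larger of $\sigma(a)$ and $1/(j+1)$. In generation $j$, give the sons of group $a$ the ratio
\[
2^{-k(j)}n_j(a)^{-1/\sigma_j(a)}\leq 2^{-k(j)}n_j(a)^{-1/d}\leq\tfrac12.
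\]
To realize these ratios by cubes, divide the father into $2^{dk(j)}$ equal cubes and assign one of them to each group. Then divide the cube of group $a$ into $n_j(a)$ equal cubes and place one son in each.

Let $s>\sigma(A)$. For large $j$, every type $a$ occurring in generation $j$ satisfies $\sigma_j(a)\leq s$, so that $Z_{s,\raci,j+1}\leq Z_{s,\raci,j}$. As $\delta_j\to 0$, this gives $\uD\leq s$. Hence $\uD\leq\sigma(A)$.

Finally, consider a fertile vertex of type $a$ with $\sigma(a)>0$, and the uniform measure $\theta$ on the boundary of its subtree. In that subtree, all the vertices $v$ of generation $i$ have the same mass $\theta_i$ and the same value $r_v=\rho_i$. Since $\log\mu_i(a)\sim\log n_i(a)\sim\log n_{i+1}(a)$ and $k(i)=o(\log n_i(a))$,
\[
\log\frac1{\theta_i}\sim\sum_{l<i}\log n_l(a)\sim\sum_{l\leq i}\log n_l(a)\sim\sigma(a)\log\frac1{\rho_{i+1}}.
\]
For large $i$, a bundle of positive mass based in generation $i$ has mass at most $\theta_i$ and size at least $\rho_{i+1}$. For $0<s<\sigma(a)$, every bundle $B$ thus has mass at most $C\|B\|^s$, so that $\lD\geq\sigma(a)$. It follows that $\lD\geq\sigma(A_j)$ for all large $j$, and $\lD\geq\sigma(A)$ by left-continuity. With Lemma \ref{sandwich}, we conclude that $\lD=\uD=\sigma(A)$ almost surely.

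\end{document}
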